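\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\xb}{\xi^{\mathrm b}}
\newcommand{\xw}{\xi^{\mathrm w}}

\title{A short proof that the critical probability\\ for confetti percolation equals $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unit disks, black with probability $p$ and white otherwise, are piled on the plane by a Poisson
process, and each point shows the colour of the topmost disk covering it. M\"uller proved that an
unbounded black curve appears if and only if $p>1/2$. We give a short, self-contained proof of this
theorem, including the case $p=1/2$. It needs no Russo--Seymour--Welsh estimate, discretisation,
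uniqueness theorem or theory of stopping sets, and it quotes no sharp threshold result. Its tools
are Mecke's formula and Harris's inequality. The proof also works for confetti shapes that have no
symmetry.
\end{abstract}

\section{Introduction and statement of results}

Look down on an infinitely deep pile of black and white paper disks. The pattern that one sees is
the confetti model, a two-coloured case of the dead leaves model~\cite{Jeulin}.

To define it, take a Poisson process of intensity one on $\R^2\times(0,\infty)$. A point $(x,t)$ of
the process stands for a closed unit disk with centre $x$, lying at \emph{depth} $t$. (Any other
constant intensity gives the same model after rescaling the depths.) The disks are independently
black with probability $p$ and white with probability $1-p$. Every point of the plane gets the
colour of the least deep disk that covers it. \emph{Percolation} is the event that some unbounded
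curve is entirely black, and
\[ p_c:=\inf\{p:\Prb_p(\text{percolation})>0\}. \]
Benjamini and Schramm~\cite{BS} raised the question of determining $p_c$, which was settled by
M\"uller~\cite{Muller}.

\begin{theorem}\label{thm:main}
$p_c=1/2$. More precisely, if $p\le 1/2$ then almost surely every connected component of the black
set is bounded, and if $p>1/2$ then percolation occurs almost surely.
\end{theorem}

M\"uller's proof combines a Russo--Seymour--Welsh (RSW) theorem of Hirsch~\cite{Hirsch}, who had
treated square confetti, with a discretisation and Bourgain's sharp threshold theorem. Ahlberg,
Tassion and Teixeira~\cite{ATT} gave another proof based on RSW theory, which allows random radii.
The simplest earlier proofs that we know follow the method of Duminil-Copin, Raoufi and
Tassion~\cite{DRT}, which rests on the OSSS inequality~\cite{OSSS}. Ghosh and Roy~\cite{GR} apply
that inequality to finer and finer discretisations; their result does not cover $p=1/2$. Last,
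Peccati and Yogeshwaran~\cite{LPY} avoid discretising. They develop stopping sets and
continuous-time decision trees, prove an OSSS inequality for Poisson processes, deduce a sharp
phase transition, and finish with Zhang's argument. Theirs is the work closest to the present one.
We keep its outline, but replace each of the general theorems by a short direct argument.

\medskip
\noindent{\bf Overview of the paper and the main ideas in the proof.}
Section~\ref{sec:prelim} contains everything that we quote. In Section~\ref{sec:half} we rule out
percolation at $p=1/2$. Zhang's argument (see~\cite[Section 11.3]{Grimmett}) normally uses four arms
and the uniqueness of the unbounded component. We use six arms. A few black disks laid on top then
create a trifurcation, and the count of Burton and Keane~\cite{BK} gives a contradiction at once,
so uniqueness is never needed. Glazman, Harel and Zelesko~\cite{GHZ} also obtain many unbounded
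components from many alternating arms, for site percolation on planar graphs.

In Section~\ref{sec:below} we show that for $p<1/2$ the black component of the origin has finite
mean radius. The main step is to explore the pile in columns of unit width, which takes finitely
many steps, and then to replace the explored columns by fresh ones, \emph{one disk at a time, from
the top down}. Mecke's formula counts the replacements that destroy a connection. This is the
resampling idea behind~\cite{OSSS,LPY}, and the resulting bound is that of~\cite{DRT,GR,LPY}. But
in this form it needs neither a limit of discretisations nor a continuous-time exploration. Since
$p=1/2$ has already been dealt with, we do not have to prove a sharp phase transition either. A
single inequality, obtained with the logarithmic averaging of~\cite[Lemma 3.1]{DRT} and applied
twice, is enough.

Section~\ref{sec:proof} completes the proof by the usual duality argument, and
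Section~\ref{sec:shapes} treats other shapes.

\section{Notation and preliminaries}\label{sec:prelim}

We write $B(z,r)$ for the closed ball with centre $z$ and radius $r$ in $\R^2$, and put
$B_r:=B(0,r)$ and $C_r:=\partial B_r$. The word \emph{disk} is reserved for the confetti. A
\emph{ray} is a curve $[0,\infty)\to\R^2$ that tends to infinity.

The configuration of coloured disks is denoted by $\omega$. For a \emph{position} $\xi=(x,t)$, we
write $\omega+\xb$ and $\omega+\xw$ for $\omega$ with a black or a white disk added at $\xi$. The
\emph{column} $z\in\Z^2$ consists of the positions with $x\in z+[-\frac12,\frac12)^2$. The contents
of different columns are independent, and the disks in column $z$ are contained in $B(z,2)$.

An event is \emph{black-increasing} if adding black disks and deleting white ones preserves it.
These operations can only enlarge the black set. (In degenerate configurations, call a point black
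if some black disk covering it is less deep than all white disks covering it.) We couple all values
of $p$ by giving the disks independent uniform \emph{labels} in $[0,1]$, and letting $\omega_p$ be
the configuration in which the disks with label at most $p$ are black. The black set of $\omega_p$
grows with $p$. The white set at $p$ has the law of the black set at $1-p$.

We use two textbook facts~\cite[Chapter 4 and Theorem 20.4]{LP}. \emph{Mecke's formula} states that
for a Poisson process $\eta$ with diffuse $\sigma$-finite intensity $\nu$, and measurable $f\ge0$,
\[ \E\sum_{a\in\eta}f(a,\eta\setminus\{a\})=\int\E f(a,\eta)\,\nu(\mathrm da). \]
\emph{Harris's inequality} states that $\Prb_p(E\cap F)\ge\Prb_p(E)\Prb_p(F)$ if $E$ and $F$ are
both black-increasing, or both complements of black-increasing events.

The next lemma collects the routine geometry of the model.

\begin{lemma}\label{lem:geom}
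For every $p$ the following hold.
\begin{enumerate}
\item[(i)] Almost surely, each unbounded connected component of the black set contains a ray.
\item[(ii)] In a given rectangle, almost surely a black curve joins the two short sides or a white
curve joins the two long sides.
\item[(iii)] The expected number of components of the black part of $\partial[-n,n]^2$ is $O(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the disks that meet $B(z,1/2)$ in order of depth. Each of them covers this ball with
probability $1/9$, independently. So the number of disks visible in the ball is at most a geometric
variable of mean $9$. A circle meets a segment at most twice, and (iii) follows.

It also follows that in a bounded region the pattern is drawn by finitely many circles. Almost
surely these are in general position with respect to each other and to the given rectangle. Hence
the visible arcs cut the plane into a locally finite family of bounded monochromatic cells, at most
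three of which meet at any point. Cells that touch share an arc, and every point has the colour of
a cell whose closure contains it. Now (i) is K\"onig's lemma for the adjacency graph of the black
cells, and (ii) is the usual Hex lemma, proved by following the boundary between the colours from a
corner of the rectangle.
\end{proof}

\section{Rays when $p=1/2$}\label{sec:half}

\begin{proposition}\label{prop:half}
If $p=1/2$ then almost surely there is no black ray.
\end{proposition}

\begin{proof}
Suppose otherwise. Changing finitely many columns does not affect the existence of a black ray, so
by Kolmogorov's zero--one law one exists almost surely.

\smallskip\noindent\emph{Step 1: six arms.}
An \emph{arm} from an arc $I\subseteq C_r$ is a ray that starts in $I$ and never returns to $B_r$.
Split $C_r$ into six disjoint congruent arcs $I_1,\dots,I_6$, in cyclic order, and let $E_j$ be the
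event that there is a black arm from $I_j$. A black ray that meets $B_r$ is an arm from its last
visit onwards. So by rotation invariance and Harris's inequality,
\[ \Prb(E_1^c)^6\le\Prb(E_1^c\cap\dots\cap E_6^c)\le\Prb(\text{no black ray meets }B_r)\to0
\qquad(r\to\infty). \]
Fix $r$ with $\Prb(E_1^c)<1/6$. White arms are as likely as black ones, so the event
\[ F:=\{\text{there are black arms from }I_1,I_3,I_5\text{ and white arms from }I_2,I_4,I_6\} \]
has positive probability. On $F$, no black curve outside $B_r$ joins two of the three black arms,
because by the Jordan curve theorem it would have to meet a white arm.

\smallskip\noindent\emph{Step 2: a trifurcation.}
Let $K$ be a connected union of finitely many disks of $\omega$, all of whose points are black. We
call $K$ a \emph{trifurcation} if there are three black rays, each meeting $K$ only in its starting
point, no two of which are joined by a black curve avoiding $K$.

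Put $V:=B_{r+2}\times(0,t]$. As $t\to0$ the probability that $V$ contains a disk tends to zero, so
we can fix $t>0$ with $\Prb(\omega\setminus V\in F)>0$. Independently of $\omega\setminus V$, with
positive probability the disks in $V$ are all black, are all centred in $B_r$, and together cover
$B_r$. Suppose that both events occur, and let $K$ be the union of the disks in $V$. Then $K$ is
connected and $B_r\subseteq K\subseteq B_{r+1}$. Every other disk that meets $K$ is deeper than $t$,
so $K$ is black. Outside $K$ the colouring is that of $\omega\setminus V$. The three black arms,
taken from their last visits to $K$, therefore show that $K$ is a trifurcation. Thus $B_{r+1}$
contains a trifurcation with positive probability.

\smallskip\noindent\emph{Step 3: counting.}
Pack order $n^2$ disjoint translates of $B_{r+1}$ into the interior of $\Lambda:=[-n,n]^2$, and
choose one trifurcation in each translate that contains any. Call the components of the black part
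of $\partial\Lambda$ \emph{exits}. Form a finite graph $G$ whose vertices are the exits and the
chosen trifurcations. Two vertices are adjacent if some black curve joins them without meeting any
other chosen trifurcation.

The three rays of a chosen trifurcation $K$ lead to three exits, each of which is connected to $K$
in $G$. These exits lie in different components of $G-K$. Indeed, all vertices are path-connected
black sets, so a path in $G-K$ between two of the exits would give a black curve that avoids $K$ and
joins two of the rays. Take a spanning tree of each component of $G$. In the resulting forest every
trifurcation has degree at least three, so all vertices of degree one are exits. A finite forest has
at least as many vertices of degree one as vertices of degree at least three. Hence there are at
least as many exits as chosen trifurcations. But the expected number of the latter has order $n^2$
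by Step 2, which contradicts Lemma~\ref{lem:geom}(iii).
\end{proof}

\section{Connection probabilities when $p<1/2$}\label{sec:below}

Let $A_r$ be the event that a black curve joins the origin to $C_r$. It is black-increasing and
depends only on the colouring of $B_r$. Put
\[ \theta_r(p):=\Prb_p(A_r),\qquad S_r(p):=\int_0^r\theta_\ell(p)\dd\ell . \]
Note that $\theta_r(p)\le p$, and that $\theta_r(p)$ is non-increasing in $r$ and non-decreasing in
$p$.

\begin{proposition}\label{prop:mean}
If $1/4\le q<1/2$ then $\int_0^\infty\theta_r(q)\dd r<\infty$.
\end{proposition}

Let $\beta:=\Prb_{1/4}(B_3\text{ is black})>0$. For $p\ge1/4$, intersecting with the event that
$B_3$ is black and using Harris's inequality gives
\begin{equation}\label{eq:ball}
\Prb_p(\text{a black curve joins }B_3\text{ to }C_\ell)\le\theta_\ell(p)/\beta .
\end{equation}
For $\ell\le3$ the right-hand side is at least one.

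We shall bound the expected number of pivotal disks from both sides. It is given by
\[ J_r(p):=\int\pi_{r,p}(\xi)\dd\xi,\qquad\text{where}\quad
\pi_{r,p}(\xi):=\Prb_p(\omega+\xb\in A_r,\ \omega+\xw\notin A_r). \]
The upper bound is the easy half of Russo's formula.

\begin{lemma}\label{lem:upper}
For all $r>0$ and all $p$ we have $\int_0^pJ_r(s)\dd s\le\theta_r(p)$.
\end{lemma}

\begin{proof}
Call a disk with label $u$ \emph{decisive} if $\omega_u\in A_r$, but $A_r$ fails when this disk is
recoloured white in $\omega_u$. No disk with a larger label can then be decisive, so almost surely
there is at most one decisive disk. If its label is at most $p$ then $\omega_p\in A_r$. By Mecke's
formula, the expected number of decisive disks with label at most $p$ is $\int_0^pJ_r(s)\dd s$.
\end{proof}

\begin{lemma}\label{lem:lower}
For all $r>0$ and $1/4\le p\le1/2$ we have
$\displaystyle J_r(p)\ge\frac\beta4\cdot\frac{r\,\theta_r(p)}{S_r(p)}$.
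\end{lemma}

\begin{proof}
We drop $p$ from the notation and write $A:=A_r$ and $\pi:=\pi_{r,p}$. Fix $k\in(0,r)$.

\smallskip\noindent\emph{Step 1: exploring.}
We reveal columns of $\omega$ one by one. At any stage, a point $y$ is \emph{known} if every column
$z$ with $y\in B(z,2)$ has been revealed. The revealed columns determine the colours of the known
points. An unrevealed column $z$ is \emph{wanted} if some curve in $B_r$ runs from $C_k$ to $B(z,2)$
and all its points, except possibly the last, are known and black. A single point counts as a curve.
As long as there are wanted columns, reveal the first of them in a fixed ordering of $\Z^2$. This
produces a finite sequence $z_1,\dots,z_\tau$. Each choice, and the decision to stop, depends only
on the columns revealed before.

At the end, every black curve in $B_r$ that starts on $C_k$ consists of known points. For the
unknown points form a closed set, and the first of them on the curve would make some column wanted.
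Every curve from the origin to $C_r$ meets $C_k$. So $A$ holds if and only if a curve of known black
points joins the origin to $C_r$, and the revealed columns determine whether $\omega\in A$.

If $z$ is revealed and $\ell:=\bigl||z|-k\bigr|>3$, then a black curve joins $B(z,3)$ to $C_k$, and
hence to $\partial B(z,\ell)$. By~\eqref{eq:ball} and the remark after it, for every $z$,
\begin{equation}\label{eq:reveal}
\Prb(z\text{ is revealed})\le\theta_{||z|-k|}/\beta .
\end{equation}

\smallskip\noindent\emph{Step 2: replacing.}
Let $\omega'$ be an independent copy of $\omega$. For $j=1,\dots,\tau$ in turn, go down column $z_j$
in order of depth, deleting the disks of $\omega$ and inserting those of $\omega'$ as they are met.
The final configuration $\omega^*$ equals $\omega'$ in the revealed columns and $\omega$ elsewhere.
Given the sequence $z_1,\dots,z_\tau$ and the contents of these columns in $\omega$, the other
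columns of $\omega$ have their original law. So $\omega^*$ has the law of $\omega$ and is
independent of the event $\{\omega\in A\}$. Hence
\begin{equation}\label{eq:indep}
\Prb(\omega\in A,\ \omega^*\notin A)=\theta_r(1-\theta_r)\ge\theta_r/2 .
\end{equation}
Only finitely many deletions and insertions change the colouring of $B_r$, since in each column we
eventually pass a depth above which $B_r$ is covered. So on the event in~\eqref{eq:indep} some
single move is \emph{fatal}, meaning that it takes the configuration from $A$ to its complement. A
fatal move deletes a black disk or inserts a white one.

\smallskip\noindent\emph{Step 3: counting fatal moves.}
Write $z(\xi)$ for the column of a position $\xi$. If $z(\xi)=z_j$ is revealed, let $\omega^\xi$ be
the configuration at the moment when we pass $\xi$, with no disk at $\xi$ itself. It equals
$\omega'$ in the columns $z_1,\dots,z_{j-1}$ and in the part of $z_j$ above $\xi$, and it equals
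$\omega$ everywhere else. The event that the exploration begins with a given sequence
$z_1,\dots,z_j$ depends only on $\omega$ in the columns $z_1,\dots,z_{j-1}$, and $\omega^\xi$ does
not use this part of $\omega$. This has two consequences.
\begin{itemize}
\item Given that $z(\xi)$ is revealed, $\omega^\xi$ has the law of $\omega$.
\item Adding a disk at $\xi$ to $\omega$ or to $\omega'$ changes neither $\omega^\xi$ nor whether
$z(\xi)$ is revealed.
\end{itemize}
Deleting a black disk at $\xi$ is the move from $\omega^\xi+\xb$ to $\omega^\xi$, and inserting a
white one is the move from $\omega^\xi$ to $\omega^\xi+\xw$. Apply Mecke's formula to $\omega$ for
the deletions and to $\omega'$ for the insertions. It shows that the expected number of fatal moves
is
\[ \int\Prb(z(\xi)\text{ is revealed})
\Bigl[p\,\Prb(\omega+\xb\in A,\ \omega\notin A)+(1-p)\,\Prb(\omega\in A,\ \omega+\xw\notin A)\Bigr]
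\dd\xi . \]
As $A$ is black-increasing, both probabilities in the square brackets are at most $\pi(\xi)$.
With~\eqref{eq:reveal} and~\eqref{eq:indep} this gives
\[ \frac{\theta_r}2\le\frac1\beta\int\theta_{||z(\xi)|-k|}\,\pi(\xi)\dd\xi . \]
Now average over $k\in(0,r)$. Since $\theta_\ell$ is non-increasing in $\ell$, we have
$\int_0^r\theta_{||z|-k|}\dd k\le2S_r$ for every $z$. Therefore $\theta_r/2\le2S_rJ_r/(\beta r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Let $1/4\le a<b\le1/2$ and $n\ge1$. The two lemmas give
$\theta_r(b)/r\ge\frac\beta4\int_a^b\theta_r(s)/S_r(s)\dd s$. Integrate this over $r\in[1,n]$,
noting that
\[ \int_1^n\frac{\theta_r(s)}{S_r(s)}\dd r=\log\frac{S_n(s)}{S_1(s)}\ge\log S_n(a)
\qquad\text{for }s\ge a, \]
because $S_1(s)\le1$. We obtain
\begin{equation}\label{eq:key}
\frac\beta4\,(b-a)\log S_n(a)\le\int_1^n\frac{\theta_r(b)}r\dd r .
\end{equation}
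Pick $p\in(q,1/2)$. By Proposition~\ref{prop:half} and Lemma~\ref{lem:geom}(i), $\theta_r(1/2)\to0$
as $r\to\infty$. So~\eqref{eq:key} with $(a,b)=(p,1/2)$ gives $\log S_n(p)\le o(\log n)$, and hence
$\theta_n(p)\le S_n(p)/n\le n^{-1/2}$ for large $n$. Now use~\eqref{eq:key} with $(a,b)=(q,p)$. Its
right-hand side stays bounded as $n\to\infty$, and therefore so does $S_n(q)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $p=1/2$ the statement follows from Proposition~\ref{prop:half} and Lemma~\ref{lem:geom}(i), and
for $p<1/2$ it follows by monotonicity.

Let $p>1/2$. By monotonicity we may assume that $q:=1-p\ge1/4$. Put
$R_j:=[0,2^{j+1}]\times[0,2^j]$ for even $j\ge2$, and $R_j:=[0,2^j]\times[0,2^{j+1}]$ for odd
$j\ge3$. Cover one long side of $R_j$ by $2^{j+1}$ balls of radius $3$ centred on it. A white curve
between the two long sides joins one of these balls to the circle of radius $2^j$ around its centre.
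By~\eqref{eq:ball} with the colours exchanged, such a curve exists with probability at most
$2^{j+1}\theta_{2^j}(q)/\beta$. These bounds are summable, because
\[ \sum_{j\ge2}2^{j-1}\theta_{2^j}(q)\le\int_0^\infty\theta_r(q)\dd r<\infty \]
by Proposition~\ref{prop:mean}. By the Borel--Cantelli lemma and Lemma~\ref{lem:geom}(ii), almost
surely every $R_j$ with $j$ large contains a black curve joining its short sides. The curves in
$R_j$ and $R_{j+1}$ cross $R_{j+1}$ in different directions, so they meet. Their union therefore
contains an unbounded black curve. \qed

\section{Other confetti shapes}\label{sec:shapes}

The earlier results that we know assume some symmetry of the confetti. For instance,~\cite{Muller}
and~\cite{LPY} require invariance under rotation by $\pi/2$ and under reflection in the axes. We
used a rotation only to choose the six arcs, and this can be avoided.

\begin{theorem}
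Let $L\subseteq\R^2$ be a compact region bounded by a Jordan curve that consists of finitely many
line segments and circular arcs. Then Theorem~\ref{thm:main} also holds when the unit disks are
replaced by translates of $L$.
\end{theorem}

\begin{proof}
After translating and scaling, $B_\rho\subseteq L\subseteq B_1$ for some $\rho>0$.
Lemma~\ref{lem:geom} is proved as before, with balls of radius $\rho/2$. Indeed, almost surely the
boundary of each translate meets a given segment a bounded number of times, and the boundaries cross
each other transversally, away from corners and never three at a point. Apart from Step 1 of
Proposition~\ref{prop:half}, the rest of the argument uses nothing about the shape except that it is
compact, path-connected and lies between $B_\rho$ and $B_1$.

For that step we need six disjoint arcs of $C_r$, each of which has a black arm with probability
greater than $5/6$. In the spirit of~\cite{GHZ}, we choose them according to their arm
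probabilities. For $I\subseteq C_r$ put $\mu(I):=-\log\Prb_{1/2}(\text{no black arm from }I)$. By
Harris's inequality $\mu$ is subadditive, and as before $\mu(C_r)\to\infty$. An arc of length at
most $3$ is entirely white with probability at least $\beta$, so it has $\mu\le m:=\log(1/\beta)$.
Split $C_r$ into such arcs. Going round the circle, merge consecutive arcs into a group until $\mu$
of the group exceeds $2$, and then start a new group. Every completed group has $\mu\le2+m$. If
fewer than six groups are completed then $\mu(C_r)\le5(2+m)+2$, which is false for large $r$. Since
$e^{-2}<1/6$, the first six groups are arcs of the required kind.
\end{proof}

\end{document}
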